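\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
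\renewcommand{\ge}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\mean}{\langle}{\rangle}

\begin{document}
\begin{center}
{\huge Rough weak solutions for singular L\'evy SDEs\\[2mm] in the full subcritical regime}\\
\vspace{8mm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
We prove that rough weak solutions and martingale solutions are equivalent, exist and are unique in law for SDEs with additive $\alpha$-stable noise, $\alpha\in(1,2]$, and an enhanced drift of any Besov regularity $\beta>1-\alpha$. Kremp and Perkowski obtained this for $\beta>(2-2\alpha)/3$. The enhancement consists of the first moments of finitely many terms of the Dyson series, and the proof rests on a sewing lemma for signed kernels. Every subcritical drift can be enhanced, and a class of Gaussian drifts can be enhanced canonically. In particular we construct the periodic Brox jump diffusion for all $\alpha>3/2$. A counterexample shows that at $\beta=1-\alpha$ the law is no longer continuous in the enhancement, even if all terms are used.\\
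\textit{Keywords: singular L\'evy SDEs, distributional drift, martingale problem, Dyson series, sewing}\\
\textit{MSC2020: 60H10, 60G52, 60L20, 60K37.}
\vspace{5mm}
\hrule
\vspace{8mm}

\section{Introduction}
This paper concerns weak solutions of
\begin{equation}\label{eq:sde}
dX_t=V(t,X_t)\,dt+dL_t,\qquad X_0=x\in\R^d,
\end{equation}
where $L$ is a symmetric non-degenerate $\alpha$-stable process, $\alpha\in(1,2]$, and $V\in C_T\calC^\beta$ has negative regularity $\beta$. Under the scaling that preserves $L$, the drift disappears on small scales exactly when $\beta>1-\alpha$. This is the subcritical regime. For drifts without special structure, the existing theory covers two thirds of it.

\noindent In the Young regime $\beta>(1-\alpha)/2$ the Kolmogorov equation can be solved with classical products. We refer to \cite{FIR,ABM,CM,IR} for well-posedness results and for several notions of weak solution in that range. Below the Young threshold the drift has to be enhanced by additional data. Delarue and Diel \cite{DD} and Cannizzaro and Chouk \cite{CC} solved the martingale problem for Brownian noise and $\beta>-2/3$, and Kremp and Perkowski \cite{KP22} did so for stable noise and $\beta>(2-2\alpha)/3$. In \cite{KP}, which is the starting point of the present work, Kremp and Perkowski introduced \emph{rough weak solutions}. These are processes $X=x+Z+L$ for which $Z$ and one iterated integral against $Z$ are limits of smooth approximations. Their main theorem states that rough weak solutions and martingale solutions coincide for $\beta>(2-2\alpha)/3$, provided that mixed resonant products of the approximating drifts converge. They also showed that uniqueness fails if the iterated integral is omitted. The recent work \cite{BPSV} uses this theory in the same range and under the same assumption on mixed products.

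\noindent Rougher drifts have been treated under structural assumptions, for instance in the one-dimensional time-homogeneous Brownian case \cite{FRW} and for divergence-free drifts \cite{GP,HZ,CHZ}. For $\alpha=2$ and $\beta>-1$ the Kolmogorov equation is subcritical in the sense of regularity structures \cite{Hairer}, but we know of no corresponding weak solution theory for \eqref{eq:sde}. Pathwise uniqueness can fail for every $\beta<0$, even with Brownian noise \cite{HR}.

\noindent Our main result, Theorem~\ref{thm:main}, extends the equivalence theorem of \cite{KP} to all $\beta>1-\alpha$, in every dimension and for every non-degenerate spectral measure. It includes the well-posedness of the martingale problem, and it needs no assumption on mixed products. To describe it, let $(P_t)$ be the semigroup of $L$. For smooth $V$, the mean displacement of $X$ between times $s$ and $t$ is $\sum_{k\ge1}h^k_{st}(X_s)$, where
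\[
h^1_{st}=\int_s^tP_{r-s}V_r\,dr,\qquad h^{k+1}_{st}=\int_s^tP_{r-s}\big(V_r\cdot\nabla h^k_{rt}\big)\,dr.
\]
Scaling suggests that $h^k_{st}$ has size $(t-s)^{(1+k\delta)/\alpha}$ with $\delta=\alpha+\beta-1$. If $\delta>0$, only finitely many of these exponents, say $N$, are at most one. We take $(h^1,\dots,h^N)$ as the enhancement, and we require of a solution $X=x+Z+L$ that
\begin{equation}\label{eq:intro}
\E[Z_t-Z_s\mid\F_s]=h^1_{st}(X_s)+\dots+h^N_{st}(X_s)+o(t-s).
\end{equation}
This is modelled on Davie's definition for rough differential equations \cite{Davie}. The first terms of the expansion were used to describe the dynamics of $X$ in \cite{DD,CM}. When mixed products do converge, \eqref{eq:intro} is equivalent to a definition by iterated integrals as in \cite{KP} (Theorem~\ref{thm:iterated}). In the range of \cite{KP} we recover the solutions constructed there (Proposition~\ref{prop:KP}).

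\noindent The proof does not use paracontrolled distributions. The terms of the Dyson series are signed kernels which satisfy Chen's relation, and we show that such a kernel is controlled by its first moment and by the kernels of lower order (Theorem~\ref{thm:sewing}). This gives a version of Lyons' extension theorem \cite{Lyons}, with increments twisted by a semigroup as in \cite{GT}. The same estimate, applied to the difference between the conditional law of a weak solution and the transition kernel, gives uniqueness. The argument needs a moment of $L$ of some order $\gamma>1-\beta$. For $\alpha<2$ such a moment exists precisely in the subcritical regime.

\noindent Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:def} contains the definitions and the main theorems. Section~\ref{sec:sew} proves the sewing lemma for kernels, and Section~\ref{sec:equiv} the equivalence of the solution concepts. In Section~\ref{sec:lifts} we construct enhancements, both for Gaussian and for arbitrary drifts. Section~\ref{sec:crit} shows that the range of $\beta$ and the number of levels are optimal for the continuity of the solution map.

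\section{Preliminaries}\label{sec:pre}
Fix $T>0$, $\alpha\in(1,2]$ and $\beta\in(1-\alpha,0)$, and set
\[
\delta:=\alpha+\beta-1,\qquad N:=\Big\lfloor\frac{\alpha-1}{\delta}\Big\rfloor,\qquad\theta_k:=\frac{1+k\delta}{\alpha},\qquad\ell_{st}:=(t-s)^{1/\alpha}.
\]
Then $1/2<\theta_1\le\theta_N\le1<\theta_{N+1}$. The Young regime is $N=1$ and the rough regime of \cite{KP} is $N=2$. We also fix $\gamma\in(1-\beta,\alpha)$, so that
\begin{equation}\label{eq:gamma}
1<\gamma<\alpha<\gamma+\delta.
\end{equation}
Bounds of the form $o(t-s)$ are always uniform in $(s,t)$ as $t-s\to0$.

\noindent We write $\calC^\kappa_p=B^\kappa_{p,\infty}$ and $\calC^\kappa=\calC^\kappa_\infty$, with Littlewood--Paley blocks $\Delta_i$ and resonant product $\odot$. See \cite[Chapter 2]{BCD} for embeddings and paraproduct estimates. As in \cite{KP}, $C_T\calC^\beta$ means the closure of $C_TC_b^\infty$ in the corresponding norm. For $\ell>0$ define
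\[
\omega_\ell(z):=(1+\abs z/\ell)^\gamma,\qquad\M_\ell f(x):=\sup_{y}\frac{\abs{f(y)}}{\omega_\ell(y-x)}.
\]
The function $\M_\ell f$ increases with $\ell$. Since $\omega_\ell(z+z')\le\omega_\ell(z)\omega_\ell(z')$, we have
\begin{equation}\label{eq:M}
\M_\ell f(y)\le\omega_\ell(y-x)\,\M_\ell f(x).
\end{equation}
The noise satisfies $\E e^{iz\cdot L_t}=e^{-t\psi(z)}$ with $\psi(z)=\int\abs{z\cdot y}^\alpha\nu(dy)$, where $\nu$ is a finite symmetric measure on the unit sphere whose support spans $\R^d$. The following estimates are standard; the appendix contains a proof.

\begin{lemma}\label{lem:P}
For $j\ge0$, $\tau\in(0,T]$, $\kappa>0$ and $1\le p\le q\le\infty$,
\begin{gather}
\abs{\nabla^jP_\tau f}\lesssim\tau^{-j/\alpha}\M_{\tau^{1/\alpha}}f,\qquad\norm{\partial_\tau P_\tau f}_\infty\lesssim\tau^{-1}\norm f_\infty,\qquad\E[\abs{L_\tau}^2\wedge1]\lesssim\tau,\label{eq:P1}\\
\norm{\nabla^jP_\tau f}_{L^q}\lesssim\tau^{-(j+\kappa+d/p-d/q)/\alpha}\norm f_{\calC_p^{-\kappa}}.\label{eq:P2}
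\end{gather}
The last bound also holds on the torus.
\end{lemma}

\noindent A drift is called \emph{regular} if it is Borel measurable and bounded together with all its spatial derivatives. For a word $w=(W_1,\dots,W_k)$ of regular drifts, of length $\abs w=k$, let $D[\emptyset]_{st}:=P_{t-s}$ and
\[
D[w]_{st}f:=\int_s^tP_{r-s}\big(W_1(r)\cdot\nabla D[W_2,\dots,W_k]_{rt}f\big)\,dr,\qquad h[w]_{st}:=D[w]_{st}\,\id.
\]
Here $\id(y)=y$, and $P_\tau\id=\id$ by symmetry. From \eqref{eq:M}, \eqref{eq:P1} and $\alpha>1$ we get
\begin{equation}\label{eq:crude}
\abs{\nabla^jD[w]_{st}f}\lesssim_w\ell_{st}^{\abs w(\alpha-1)-j}\M_{\ell_{st}}f,\qquad j=0,1.
\end{equation}
Splitting the domain of integration at $u\in[s,t]$ gives Chen's relation
\begin{equation}\label{eq:chen}
D[w]_{st}=\sum_{w=w'w''}D[w']_{su}D[w'']_{ut}.
\end{equation}
For regular $V$, the Dyson series $\sum_kD[V,\dots,V]$ is the Picard series of the Kolmogorov equation. It converges absolutely to the transition kernel of \eqref{eq:sde}. For families of signed kernels $K_{st}(x,dy)$ and of functions $h_{st}(x)$ we use the norms
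\begin{equation}\label{eq:norms}
[K]_a:=\sup_{s<t}\ell_{st}^{-a}\sup_x\int\omega_{\ell_{st}}(y-x)\,\abs{K_{st}}(x,dy),\qquad\mean h_a:=\sup_{s<t}\ell_{st}^{-1-a}\norm{h_{st}}_\infty.
\end{equation}

\noindent All filtrations are complete. We abbreviate $\E_s=\E[\,\cdot\mid\F_s]$, and $Y_{st}=Y_t-Y_s$ for one-parameter processes. Following \cite{KP},
\[
\norm Y_{\theta,2}:=\sup_{s<t}\frac{\norm{Y_{st}}_{L^2(\p)}}{(t-s)^\theta},\qquad\norm{Y\mid\F}_{\theta,\infty}:=\sup_{s<t}\frac{\norm{\E_sY_{st}}_{L^\infty(\p)}}{(t-s)^\theta}.
\]
Let $\Pi_n(s,t)$ be the partition of $[s,t]$ into $2^n$ intervals of equal length. Part (i) of the next lemma is a special case of L\^e's stochastic sewing lemma \cite[Theorem 2.1]{Le}. Part (ii) is a familiar variant, proved in the appendix.

\begin{lemma}\label{lem:ssl}
Let $\theta>1/2$.
\begin{enumerate}
\item[(i)] Let $A_{st}$ be $\F_s$-measurable, with $\norm A_{\theta,2}<\infty$ and $A_{st}=A_{su}+\E_sA_{ut}$ for $s\le u\le t$. Then there is an adapted process $Y$ with $Y_0=0$, $\E_sY_{st}=A_{st}$ and $\norm Y_{\theta,2}\lesssim\norm A_{\theta,2}$.
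\item[(ii)] If $Y$ is adapted and $\norm Y_{\theta,2}<\infty$, then $Y_{st}=\lim_n\sum_{[u,v]\in\Pi_n(s,t)}\E_uY_{uv}$ in $L^2(\p)$, and $\E_s\abs{Y_{st}}^2\lesssim\norm{Y\mid\F}_{\theta,\infty}^2(t-s)^{2\theta}$.
\end{enumerate}
\end{lemma}

\section{Rough weak solutions of arbitrary order}\label{sec:def}
In order to allow for counterterms we work with \emph{graded drifts}, that is, tuples $\bv=(v^1,\dots,v^N)$ of regular drifts. Such a tuple represents the drift $v^1+\dots+v^N$, whose Dyson series we sort by degree:
\[
D^k(\bv):=\sum_{n\ge1}\ \sum_{j_1+\dots+j_n=k}D[v^{j_1},\dots,v^{j_n}],\qquad h^k(\bv):=D^k(\bv)\,\id,\qquad k\ge1.
\]
We set $D^0_{st}:=P_{t-s}$ and $h^0:=\id$. The \emph{lift} of $\bv$ is $(h^1(\bv),\dots,h^N(\bv))$. A regular drift $V$ is identified with $(V,0,\dots,0)$, and then $h^k(V)$ is the function from the introduction.

\begin{definition}[Enhancement]\label{def:enh}
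The space $\calE^\beta$ of enhanced drifts $\bV=(h^1,\dots,h^N)$ is the closure of the lifts of graded drifts in the norm $\max_{k\le N}\mean{h^k}_{k\delta}$. We call $\bV$ an enhancement of $V\in C_T\calC^\beta$ if $h^1_{st}=J^tV(s):=\int_s^tP_{r-s}V_r\,dr$.
\end{definition}

\noindent By \eqref{eq:P2} we have $\mean{h^1(V)}_\delta\lesssim\norm V_{C_T\calC^\beta}$, so for $N=1$ no additional data are needed. The following proposition is proved in Section~\ref{sec:sew}.

\begin{proposition}\label{prop:Q}
The kernels $D^k(\bv)$, $k\ge1$, and $Q:=\sum_{k\ge0}D^k(\bv)$ depend only on the lift of $\bv$. The maps $\bV\mapsto D^k$ and $\bV\mapsto Q-D^0$ extend to $\calE^\beta$. They are bounded and Lipschitz on bounded sets for the norms $[\,\cdot\,]_{k\delta}$ and $[\,\cdot\,]_\delta$, respectively. For every $\bV\in\calE^\beta$ the $Q_{st}$ are Markov transition kernels, and $H_{st}(x):=\int(y-x)\,Q_{st}(x,dy)$ satisfies
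\begin{equation}\label{eq:H}
\norm{H_{st}}_\infty\lesssim(t-s)^{\theta_1},\qquad\Big\lVert H_{st}-\sum_{k=1}^Nh^k_{st}\Big\rVert_\infty\lesssim(t-s)^{\theta_{N+1}}.
\end{equation}
\end{proposition}

\noindent Consider the Kolmogorov backward equation with right-hand side $f\in C_TC_b^\infty$ and terminal value $\varphi^T\in C_b^\infty$. Along any sequence of graded drifts whose lifts converge to $\bV$, its classical solutions converge uniformly to
\begin{equation}\label{eq:kolm}
\varphi_s=Q_{sT}\varphi^T-\int_s^TQ_{sr}f_r\,dr.
\end{equation}
We call $\varphi$ the solution of the Kolmogorov equation for $\bV$.

\begin{definition}[Martingale problem]\label{def:mp}
An adapted c\`adl\`ag process $X$ with $X_0=x$ solves the martingale problem for $\bV\in\calE^\beta$ if $\varphi_t(X_t)-\int_0^tf_r(X_r)\,dr$ is a martingale for all $f$, $\varphi^T$ and $\varphi$ as in \eqref{eq:kolm}.
\end{definition}

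\noindent By an \emph{$(\F_t)$-stable process} we mean an adapted c\`adl\`ag process with the law of $L$ whose increments after time $s$ are independent of $\F_s$.

\begin{definition}[Rough weak solution]\label{def:ws}
A pair $(X,L)$ on a filtered probability space is a rough weak solution for $\bV\in\calE^\beta$, started at $x$, if $X=x+Z+L$, where $L$ is an $(\F_t)$-stable process and $Z$ is continuous and adapted with $Z_0=0$, $\norm Z_{\theta_1,2}<\infty$ and
\begin{equation}\label{eq:davie}
\Big\lVert\E_sZ_{st}-\sum_{k=1}^Nh^k_{st}(X_s)\Big\rVert_{L^\infty(\p)}=o(t-s).
\end{equation}
\end{definition}

\noindent The definition refers neither to the Kolmogorov equation nor to an approximating sequence. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, $\beta\in(1-\alpha,0)$, $\bV\in\calE^\beta$ and $x\in\R^d$. An adapted c\`adl\`ag process $X$ with $X_0=x$ solves the martingale problem for $\bV$ if and only if there is a process $L$ on the same filtered space such that $(X,L)$ is a rough weak solution. Rough weak solutions exist, and the law of $(X,L)$ is unique. The process $X$ is Markov with transition kernels $Q_{st}$, and its law on the Skorokhod space depends continuously on $\bV$.
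\end{theorem}

\noindent Our second theorem expresses \eqref{eq:davie} through iterated integrals. We say that $(V^n)\subset C_TC_b^\infty$ \emph{converges jointly} to $\bV$ if
\[
\mean{h[V^{n_1},\dots,V^{n_k}]-h^k}_{k\delta}\to0\quad\text{as }\min_in_i\to\infty,\qquad k=1,\dots,N.
\]
This corresponds to the assumption on mixed resonant products in \cite{KP}. Given $X$, define $Z^n:=\int_0^\cdot V^n(r,X_r)\,dr$ and
\[
\Z^{k;m,n}_{st}:=\sum_{i=1}^d\int_s^t\partial_ih^{k-1}_{rt}(V^m)(X_r)\,dZ^{n,i}_r,\qquad k\ge1.
\]
Thus $\Z^{1;m,n}_{st}=Z^n_{st}$. For $k=2$ this is the iterated integral of \cite{KP}, summed over $i$, except that the integrand is centred by using $J^t$ in place of $J^T$ rather than by subtracting its value at time $s$.

\begin{theorem}\label{thm:iterated}
Let $\beta\in(1-\alpha,0)$ and let $(V^n)$ converge jointly to $\bV$. Let $X=x+Z+L$, where $L$ is an $(\F_t)$-stable process and $Z$ is continuous and adapted with $Z_0=0$. The following are equivalent.
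\begin{enumerate}
\item[(a)] $(X,L)$ is a rough weak solution for $\bV$.
\item[(b)] For $k=1,\dots,N$, the processes $\Z^{k;m,n}$ converge in $\norm\cdot_{\theta_1,2}+\norm{\,\cdot\mid\F}_{\theta_k,\infty}$ as $m\wedge n\to\infty$, and for $k=1$ the limit is $(Z_{st})$.
\end{enumerate}
In that case $\Z^{k;m,n}$ converges in $\norm\cdot_{\theta_k,2}+\norm{\,\cdot\mid\F}_{\theta_k,\infty}$ for every $k\ge1$.
\end{theorem}

\noindent The exponents $\theta_1=(\alpha+\beta)/\alpha$ and $\theta_2=(2\alpha+2\beta-1)/\alpha$ are the ones that appear in \cite{KP}.

\section{A sewing lemma for kernels}\label{sec:sew}
We formulate the key estimate for random kernels, since it will be applied to conditional laws as well as to the Dyson series. Let $I\subset[0,T]$ be a compact interval and let $X$ be an adapted process on $I$ with
\begin{equation}\label{eq:X}
\E_s\,\omega_{\ell_{st}}(X_{st})\le c_X,\qquad s<t.
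\end{equation}
For random measures and random variables indexed by $s<t$ in $I$, we define the norms \eqref{eq:norms} with $x=X_s$ and with the essential supremum in place of the supremum over $x$.

\begin{definition}
A \emph{kernel along $X$} is a family of $\F_s$-measurable random signed measures $K_{st}$ on $\R^d$ with total mass zero and $[K]_0<\infty$. Its \emph{mean} is $\bar K_{st}:=K_{st}\id$. It is \emph{consistent} if
\begin{equation}\label{eq:cons}
\norm{K_{st}\phi-\bar K_{st}\cdot\nabla\phi(X_s)}_{L^1(\p)}\le o(t-s)\,\norm\phi_{C_b^2}\qquad\text{for all }\phi\in C_b^\infty.
\end{equation}
A kernel $G$ along $X$ is the \emph{defect} of $K$ if, with $u=(s+t)/2$,
\begin{equation}\label{eq:defect}
K_{st}f=K_{su}P_{t-u}f+\E_s[K_{ut}f]+G_{st}f\qquad\text{for }f\in C_b^\infty\text{ and for }f=\id.
\end{equation}
\end{definition}

\noindent Since $K$ has mass zero, $\mean{\bar K}_a\le[K]_a$. If $[K]_\delta<\infty$, then $K$ is consistent. Indeed, the first order Taylor remainder of $\phi$ at $X_s$ is $O(\abs{y-X_s}^\gamma\norm\phi_{C_b^2})$, and $\gamma+\delta>\alpha$. For a deterministic kernel $K'$ let $(K\star K')_{st}:=K_{su}K'_{ut}$ with $u=(s+t)/2$. Submultiplicativity of the weight gives
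\begin{equation}\label{eq:star}
[K\star K']_{a+a'}\le2^{-(a+a')/\alpha}[K]_a[K']_{a'}.
\end{equation}

\begin{theorem}\label{thm:sewing}
Let $K$ be a consistent kernel along $X$ with defect $G$.
\begin{enumerate}
\item[(i)] For $a\ge\delta$ we have $[K]_a\le C([G]_a+\mean{\bar K}_a)$, where $C$ depends only on $d,\alpha,\nu,\beta,\gamma$ and $c_X$.
\item[(ii)] If $a>\alpha-1$ and $\norm{\bar K_{st}}_{L^1(\p)}=o(t-s)$, then $\mean{\bar K}_a\le(1-2^{1-(1+a)/\alpha})^{-1}[G]_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $f=\id$ in \eqref{eq:defect} gives
\begin{equation}\label{eq:meandefect}
\bar K_{st}=\bar K_{su}+\E_s\bar K_{ut}+\bar G_{st}.
\end{equation}
Under the assumptions of (ii), iteration yields $\bar K_{st}=\sum_{j\ge0}\sum_{[u,v]\in\Pi_j(s,t)}\E_s\bar G_{uv}$. Summing the geometric series proves (ii).

For (i), fix $s_0<t_0$ and $f\in C_c^\infty$, and put
\[
\Lambda:=\ell_{s_0t_0},\qquad\Phi:=\M_\Lambda f,\qquad\phi_t:=P_{t_0-t}f,\qquad g:=([G]_a+\mean{\bar K}_a)\Lambda^{a-\delta}.
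\]
On $[s_0,t_0]$ we then have $[G]_\delta+\mean{\bar K}_\delta\le g$. It suffices to prove that almost surely
\begin{equation}\label{eq:goal}
\abs{K_{s_0t_0}f}\lesssim g\Lambda^\delta\,\Phi(X_{s_0}).
\end{equation}
Indeed, both sides are continuous in $f$ for the uniform norm, so the bound then holds for all $f$ outside one null set, and (i) follows by duality.

Let $r_n:=t_0-2^{-n}(t_0-s_0)$ and $\rho_n:=\ell_{r_nr_{n+1}}=2^{-(n+1)/\alpha}\Lambda$. We apply \eqref{eq:defect} successively on the intervals $[r_n,t_0]$. By consistency $K_{r_nt_0}f\to0$ in $L^1(\p)$, and hence
\begin{equation}\label{eq:whit1}
K_{s_0t_0}f=\sum_{n\ge0}\E_{s_0}\big[K_{r_nr_{n+1}}\phi_{r_{n+1}}+G_{r_nt_0}f\big].
\end{equation}
We have $\abs{G_{r_nt_0}f}\lesssim g\rho_n^\delta\Phi(X_{r_n})$. Moreover, \eqref{eq:M} and \eqref{eq:X} give
\begin{equation}\label{eq:Phi}
\E_s\Phi(X_t)\le c_X\Phi(X_s),\qquad s_0\le s\le t\le t_0.
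\end{equation}
Therefore \eqref{eq:goal} follows from \eqref{eq:whit1} once we show that
\begin{equation}\label{eq:goal2}
\abs{K_{r_nr_{n+1}}\phi_{r_{n+1}}}\lesssim g\rho_n^\delta\,\Phi(X_{r_n}).
\end{equation}

Fix $n$ and write $\rho=\rho_n$. For $t\in[r_n,r_{n+1}]$, \eqref{eq:P1} gives $\abs{\nabla^j\phi_t}\lesssim\rho^{-j}\Phi$. Consequently, both $\chi=\phi_t$ and $\chi=\rho\nabla\phi_t$ satisfy
\begin{equation}\label{eq:taylor}
\abs{\chi(y)-\chi(x)-\nabla\chi(x)(y-x)}\lesssim(\abs{y-x}/\rho)^\gamma\,\Phi(x).
\end{equation}
For $\abs{y-x}\le\rho$ this is Taylor's formula together with \eqref{eq:M} and $\gamma\le2$. For $\abs{y-x}>\rho$ we bound each term separately, using \eqref{eq:M} and $\gamma\ge1$.

For $[s,t]\subset[r_n,r_{n+1}]$ with midpoint $u$, let $U_{st}:=K_{st}\phi_t-\bar K_{st}\cdot\nabla\phi_t(X_s)$. Since $P_{t-u}\phi_t=\phi_u$, the identities \eqref{eq:defect} and \eqref{eq:meandefect} yield
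\begin{align*}
U_{st}-U_{su}-\E_sU_{ut}
&=\big(G_{st}\phi_t-\bar G_{st}\cdot\nabla\phi_t(X_s)\big)+\bar K_{su}\cdot(P_{t-u}\nabla\phi_t-\nabla\phi_t)(X_s)\\
&\quad+\E_s\big[\bar K_{ut}\cdot(\nabla\phi_t(X_u)-\nabla\phi_t(X_s))\big].
\end{align*}
Let $\ell=\ell_{st}\le\rho$. By \eqref{eq:taylor}, the three terms are bounded by a constant times $g\ell^\delta\Phi(X_s)$ times
\[
(\ell/\rho)^\gamma,\qquad(\ell/\rho)^{1+\gamma},\qquad(\ell/\rho)^2,
\]
respectively. For the first term we used that $G_{st}$ has mass zero, for the second that $L$ is centred, and for the third \eqref{eq:X}. Hence
\[
\abs{U_{st}-U_{su}-\E_sU_{ut}}\lesssim g\rho^{-\gamma}\ell_{st}^{\gamma+\delta}\,\Phi(X_s).
\]
Since $\norm{\phi_t}_{C_b^2}\le\norm f_{C_b^2}$, consistency gives $\norm{U_{st}}_{L^1(\p)}=o(t-s)$. We may therefore sum over all dyadic subintervals of $[r_n,r_{n+1}]$. With \eqref{eq:Phi} we obtain
\[
\abs{U_{r_nr_{n+1}}}\lesssim g\rho^\delta\,\Phi(X_{r_n})\sum_{j\ge0}2^{j(1-(\gamma+\delta)/\alpha)},
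\]
and the series converges by \eqref{eq:gamma}. Finally, $\abs{\bar K_{r_nr_{n+1}}\cdot\nabla\phi_{r_{n+1}}(X_{r_n})}\lesssim g\rho^\delta\Phi(X_{r_n})$. This proves \eqref{eq:goal2}.
\end{proof}

\begin{remark}\label{rem:det}
The theorem also holds for deterministic kernels, with $P_{u-s}K_{ut}$ in place of $\E_sK_{ut}$ and with uniform norms in place of $L^1(\p)$. To obtain the bound at $(s_0,t_0,x)$, apply it on $[s_0,t_0]$ to $X_r=x+L_r-L_{s_0}$ and to the random measures $K_{st}(X_s,\cdot)$.
\end{remark}

\noindent We apply this to sets of kernels $(\fD_k)_{k\ge1}$ of one of the following two types:
\begin{enumerate}
\item[(A)] $\fD_k=\{D^k(\bv),D^k(\tilde\bv)\}$ for two graded drifts $\bv$ and $\tilde\bv$;
\item[(B)] $\fD_k$ consists of all $D[w]$ with $\abs w=k$ and with letters in a given set of regular drifts.
\end{enumerate}
In both cases \eqref{eq:chen} shows that for each $K\in\fD_k$ there are $K^j,\hat K^j\in\fD_j$ such that
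\begin{equation}\label{eq:chen2}
K_{st}=K_{su}P_{t-u}+P_{u-s}K_{ut}+\sum_{j=1}^{k-1}K^j_{su}\hat K^{k-j}_{ut},\qquad s\le u\le t.
\end{equation}

\begin{proposition}\label{prop:ext}
Suppose that
\begin{equation}\label{eq:hyp}
\mean{\bar K}_{k\delta}\le R,\qquad\mean{\bar K-\bar K'}_{k\delta}\le\eta R\qquad\text{for }k\le N\text{ and }K,K'\in\fD_k.
\end{equation}
Then $[K]_{k\delta}\le a_k$ and $[K-K']_{k\delta}\le\eta a_k$ for all $k\ge1$ and $K,K'\in\fD_k$. Here $a_k$ is a polynomial in $R$ which does not depend on the drifts, and $\sum_ka_kz^k<\infty$ for every $z>0$. The bounds at level $k$ use \eqref{eq:hyp} only at levels up to $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:crude}, each $K\in\fD_k$ satisfies $[K]_{\alpha-1}<\infty$ and so is consistent. For $k>N$ only words of length at least two occur, so $\norm{\bar K_{st}}_\infty=O(\ell_{st}^{2\alpha-1})=o(t-s)$. Also $k\delta\ge(N+1)\delta>\alpha-1$ for these $k$, so Theorem~\ref{thm:sewing}(ii) applies with a constant independent of $k$. The defect of $K$ is $\sum_jK^j\star\hat K^{k-j}$. We apply Theorem~\ref{thm:sewing} and \eqref{eq:star} to $K$ and to $K-K'$. By induction the bounds hold with
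\[
a_k:=C\Big(R\,\mathbf 1_{k\le N}+\lambda^k\sum_{j=1}^{k-1}a_ja_{k-j}\Big),\qquad\lambda:=2^{-\delta/\alpha}<1,
\]
for a constant $C$ independent of $k$. The partial sums $S_n(z)=\sum_{k\le n}a_kz^k$ satisfy
\[
S_n(z)\le CR(z+\dots+z^N)+CS_{n-1}(\lambda z)^2.
\]
If $z$ is so small that the first term is at most $1/(4C)$, then $S_n(z)\le1/(2C)$ for all $n$. The same inequality shows that convergence at $\lambda z$ implies convergence at $z$. Hence the series converges for all $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Apply Proposition~\ref{prop:ext} in case (A) with $z=T^{\delta/\alpha}$. This gives the Lipschitz bounds, and hence the extension to $\calE^\beta$. It also gives \eqref{eq:H}, because $H=\sum_{k\ge1}D^k\id$ and $D^k\id=h^k$ for $k\le N$. Positivity, total mass one and the Chapman--Kolmogorov equation are preserved under uniform convergence in total variation. So is the continuity of $(s,t,x)\mapsto Q_{st}f(x)$ for $f\in C_b^\infty$, which we use below.
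\end{proof}

\noindent Definition~\ref{def:enh} involves only uniform norms. The next lemma shows that spatial regularity follows from them.

\begin{lemma}\label{lem:grad}
Assume \eqref{eq:hyp}. Let $K\in\fD_k$, $h=\bar K$ and $\Xi_{sut}:=h_{st}-h_{su}-P_{u-s}h_{ut}$. Then, for $\kappa\in[0,\delta)$,
\begin{equation}\label{eq:grad}
\norm{\Xi_{sut}}_\infty\le C(R)\,\ell_{su}^{1+\delta}\ell_{st}^{(k-1)\delta},\qquad\norm{\nabla h_{st}}_{C_b^\kappa}\le C(R)\,\ell_{st}^{k\delta-\kappa},
\end{equation}
where $C(R)$ is a polynomial. The first bound uses \eqref{eq:hyp} only at levels below $k$, and the second only at levels up to $k$. For $K-K'$ the same bounds hold with an additional factor $\eta$.
\end{lemma}

\begin{proof}
We use induction on $k$. By \eqref{eq:chen2}, $\Xi_{sut}=\sum_{j=1}^{k-1}K^j_{su}(\hat K^{k-j}_{ut}\id)$. Since $K^j$ has mass zero, $\norm{K^j_{su}\phi}_\infty\le a_j\ell_{su}^{1+j\delta}\norm{\nabla\phi}_\infty$. Thus the first bound follows from the second one at lower levels.

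Let $\mathscr W(s,t)$ be the set of maximal dyadic subintervals $I$ of $[0,T]$ with $I\subset(s,t)$ and $\operatorname{dist}(I,\{s,t\})\ge\abs I$. These intervals tile $(s,t)$, and the number of them of any given length is bounded. Telescoping the continuous map $r\mapsto P_{r-s}h_{rt}$ gives
\begin{equation}\label{eq:whit2}
h_{st}=\sum_{[u,v]\in\mathscr W(s,t)}P_{u-s}\big(h_{uv}+\Xi_{uvt}\big).
\end{equation}
Since $u-s\ge v-u$, we have $\norm{\nabla P_{u-s}\phi}_{C_b^\kappa}\lesssim\ell_{uv}^{-1-\kappa}\norm\phi_\infty$. Hence $[u,v]$ contributes at most $C(R)\ell_{uv}^{\delta-\kappa}\ell_{st}^{(k-1)\delta}$ to $\norm{\nabla h_{st}}_{C_b^\kappa}$, and summation gives the second bound. For differences we use that \eqref{eq:whit2} is linear and that the formula for $\Xi$ is bilinear.
\end{proof}

\section{Equivalence of the solution concepts}\label{sec:equiv}
We show that both notions of solution are equivalent to the Markov property
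\begin{equation}\label{eq:markov}
\E_sf(X_t)=Q_{st}f(X_s)\qquad\text{for all }s<t\text{ and }f\in C_b^\infty.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $X=x+Z+L$, where $L$ is an $(\F_t)$-stable process and $Z$ is adapted with $\norm Z_{\theta_1,2}+\norm{Z\mid\F}_{\theta_1,\infty}<\infty$. Then \eqref{eq:X} holds, and
\begin{equation}\label{eq:exp}
\norm{\E_s\phi(X_t)-P_{t-s}\phi(X_s)-\nabla\phi(X_s)\cdot\E_sZ_{st}}_{L^1(\p)}\le o(t-s)\,\norm\phi_{C_b^2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ssl}(ii) gives $\E_s\abs{Z_{st}}^2\lesssim\ell_{st}^{2+2\delta}$. Together with the scaling of $L$ this implies \eqref{eq:X}. The expression in \eqref{eq:exp} is the conditional expectation of $\phi(X_s+L_{st}+Z_{st})-\phi(X_s+L_{st})-\nabla\phi(X_s)\cdot Z_{st}$. Its $L^1$ norm is at most a constant times
\[
\norm\phi_{C_b^2}\,\E\big[\abs{Z_{st}}^2+\abs{Z_{st}}(\abs{L_{st}}\wedge1)\big]\lesssim\norm\phi_{C_b^2}(t-s)^{\theta_1+1/2},
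\]
by \eqref{eq:P1} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:unique}
Every rough weak solution satisfies \eqref{eq:markov}.
\end{proposition}

\begin{proof}
Condition \eqref{eq:davie} bounds $\E_sZ_{st}$ by $C(t-s)^{\theta_1}$ on short intervals, and by subdivision on all intervals. Hence Lemma~\ref{lem:exp} applies. Using regular conditional laws, define
\[
K_{st}:=\p(X_t\in\cdot\mid\F_s)-Q_{st}(X_s,\cdot).
\]
By Lemma~\ref{lem:exp} and $[Q-D^0]_\delta<\infty$, this is a consistent kernel along $X$. Its mean is $\E_sZ_{st}-H_{st}(X_s)$, which is $o(t-s)$ in $L^\infty(\p)$ by \eqref{eq:H} and \eqref{eq:davie}. In particular $\mean{\bar K}_{\alpha-1}<\infty$.

The tower property and the Chapman--Kolmogorov equation give $K_{st}=\E_sK_{ut}+K_{su}Q_{ut}$. The defect of $K$ is therefore $G=K\star(Q-D^0)$, and
\begin{equation}\label{eq:gain}
[G]_{a+\delta}\lesssim[K]_a.
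\end{equation}
By Theorem~\ref{thm:sewing}(i), if $[K]_a<\infty$ for some $a\ge0$, then $[K]_{(a+\delta)\wedge(\alpha-1)}<\infty$. Starting from $a=0$, we obtain $[K]_{\alpha-1}<\infty$ after finitely many steps.

Now restrict all norms to an interval $I$. Both parts of Theorem~\ref{thm:sewing} apply with $a=\alpha-1+\delta$, and with \eqref{eq:gain} they give
\[
[K]_{\alpha-1}\le\abs I^{\delta/\alpha}[K]_{\alpha-1+\delta}\le C\abs I^{\delta/\alpha}[K]_{\alpha-1},
\]
where $C$ does not depend on $I$. Thus $K_{st}=0$ whenever $t-s$ is small. The tower property extends \eqref{eq:markov} to all $s<t$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $X$ be adapted with $X_0=x$, and assume \eqref{eq:markov}. Then $X$ has a c\`adl\`ag modification, and there is a process $L$ on the same space such that $(X,L)$ is a rough weak solution.
\end{proposition}

\begin{proof}
The variables $A_{st}:=H_{st}(X_s)=\E_sX_{st}$ satisfy the assumptions of Lemma~\ref{lem:ssl}(i) with $\theta=\theta_1$. We obtain an adapted process $Z$ with $\norm Z_{\theta_1,2}<\infty$ and $\E_sZ_{st}=H_{st}(X_s)$. Since $2\theta_1>1$, it has a continuous modification, and \eqref{eq:H} gives \eqref{eq:davie}.

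It remains to identify $L:=X-x-Z$. For $z\in\R^d$,
\[
\abs{e^{iz\cdot L_{st}}-e^{iz\cdot X_{st}}+iz\cdot Z_{st}}\lesssim_z\abs{Z_{st}}^2+\abs{Z_{st}}(\abs{X_{st}}\wedge1).
\]
The right-hand side has expectation $o(t-s)$, because \eqref{eq:markov} and \eqref{eq:P1} give $\E[\abs{X_{st}}^2\wedge1]\lesssim(t-s)+[Q-D^0]_\delta\,\ell_{st}^{\gamma+\delta}\lesssim t-s$. Since $Q-D^0$ is consistent,
\[
\E_se^{iz\cdot X_{st}}=e^{-(t-s)\psi(z)}+iz\cdot H_{st}(X_s)+o(t-s).
\]
It follows that $\E_se^{iz\cdot L_{st}}=e^{-(t-s)\psi(z)}+o(t-s)$ in $L^1(\p)$. Summing over fine partitions shows that $e^{iz\cdot L_t+t\psi(z)}$ is a martingale. Hence $L_{st}$ is independent of $\F_s$ and has the required law. In particular $L$, and with it $X$, has a c\`adl\`ag modification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:markov} holds, then the process in Definition~\ref{def:mp} equals $\E_t[\varphi^T(X_T)-\int_0^Tf_r(X_r)\,dr]$, which is a martingale. Conversely, let $X$ solve the martingale problem. The choice $f=0$ gives \eqref{eq:markov} for $t=T$. The choice $\varphi^T=0$ and $f_r=c(r)\phi$, with $c$ continuous, gives
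\[
\int_s^Tc(r)\big(\E_s\phi(X_r)-Q_{sr}\phi(X_s)\big)\,dr=0.
\]
The bracket is right-continuous in $r$ with values in $L^1(\p)$, so it vanishes for $r<T$. Thus the martingale problem is equivalent to \eqref{eq:markov}, and Propositions~\ref{prop:unique} and~\ref{prop:exist} give the first assertion.

For existence, apply Proposition~\ref{prop:exist} to the Markov process given by Kolmogorov's extension theorem. (By the continuity of $Q$, property \eqref{eq:markov} persists if the filtration is made right-continuous.) The law of $X$ is determined by \eqref{eq:markov}. By Lemma~\ref{lem:ssl}(ii) and \eqref{eq:davie},
\[
Z_t=\lim_{n\to\infty}\sum_{[u,v]\in\Pi_n(0,t)}\ \sum_{k=1}^Nh^k_{uv}(X_u)\qquad\text{in }L^2(\p),
\]
so the law of $(X,L)$ is determined as well.

Finally, let $\bV^n\to\bV$. The finite-dimensional distributions of the solutions converge by Proposition~\ref{prop:Q}. Their drift parts are bounded in $\norm\cdot_{\theta_1,2}$ by Lemma~\ref{lem:ssl}(ii) and \eqref{eq:H}, and hence tight in $C([0,T],\R^d)$. The law of the noise is fixed, so the solutions are tight in the Skorokhod space.
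\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
Under either condition Lemma~\ref{lem:exp} applies. Write $D^{k,m}=D^k(V^m)$ and $h^{k,m}=h^k(V^m)$, and define kernels along $X$ by
\[
F^k_{st}f=F^{k;m,n}_{st}f:=\E_s\int_s^t\big(V^n_r\cdot\nabla D^{k-1,m}_{rt}f\big)(X_r)\,dr.
\]
The mean of $F^k$ is $\E_s\Z^{k;m,n}_{st}$. For fixed $m$ and $n$, \eqref{eq:crude} gives $[F^k]_{k(\alpha-1)}<\infty$. So $F^k$ is consistent, and its mean is $o(t-s)$ if $k\ge2$. By \eqref{eq:chen}, for $u\le v\le t$,
\begin{equation}\label{eq:F}
\E_u\int_u^v\big(V^n_r\cdot\nabla D^{k-1,m}_{rt}f\big)(X_r)\,dr=\sum_{j=1}^kF^j_{uv}D^{k-j,m}_{vt}f.
\end{equation}
In particular, the defect of $F^k$ is $\sum_{j=1}^{k-1}F^j\star D^{k-j,m}$.

\emph{(a) implies (b).} By \eqref{eq:markov} and $Q=\lim_l\sum_jD^{j,l}$,
\[
F^{k;m,n}_{st}=\lim_{l\to\infty}\sum_{j\ge0}D[\underbrace{V^l,\dots,V^l}_{j},V^n,\underbrace{V^m,\dots,V^m}_{k-1}]_{st}(X_s,\cdot).
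\]
Apply Proposition~\ref{prop:ext} in case (B) to the set $\{V^n:n\ge n_0\}$, for which $\eta\to0$ as $n_0\to\infty$. It shows that $F^{k;m,n}\to\sum_{j\ge k}D^j$ in $[\,\cdot\,]_{k\delta}$. Hence $\Z^{k;m,n}$ is Cauchy in $\norm{\,\cdot\mid\F}_{\theta_k,\infty}$.

Now fix $s<t$ and let $Y^{m,n}_v:=\int_s^v(V^n_r\cdot\nabla h^{k-1,m}_{rt})(X_r)\,dr$, so that $Y^{m,n}_t=\Z^{k;m,n}_{st}$. By \eqref{eq:F} we have $\E_uY^{m,n}_{uv}=\sum_{j=1}^kF^j_{uv}h^{k-j,m}_{vt}$. The $F^j$ have mass zero, so Lemma~\ref{lem:grad} gives
\[
\abs{\E_u[Y^{m,n}_{uv}-Y^{m',n'}_{uv}]}\le o(1)\,\ell_{uv}^{1+\delta}\ell_{st}^{(k-1)\delta}
\]
as all four indices tend to infinity, uniformly in the times. By Lemma~\ref{lem:ssl}(ii) on $[s,t]$, the family $\Z^{k;m,n}$ is Cauchy in $\norm\cdot_{\theta_k,2}$. For $k=1$ the limit of the means is $H_{st}(X_s)=\E_sZ_{st}$, and the same lemma applied to $Z^n-Z$ identifies the limit as $Z$.

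\emph{(b) implies (a).} For $k\le N$, the norms $\mean{\bar F^k}_{k\delta}$ are bounded uniformly in large $m,n$. By Theorem~\ref{thm:sewing}(i) and induction, so are the norms $[F^k]_{k\delta}$. Part (ii) then gives
\begin{equation}\label{eq:top}
\norm{\E_s\Z^{N+1;m,n}_{st}}_{L^\infty(\p)}\lesssim(t-s)^{\theta_{N+1}}\qquad\text{uniformly in large }m,n.
\end{equation}
Fix $k\ge1$, $m$ and $s<t$, and let $\phi_r:=h^{k,m}_{rt}$. For an adapted process $Y$ put
\[
S_j(Y):=\E_s\sum_{[u,v]\in\Pi_j(s,t)}\nabla\phi_u(X_u)\cdot Y_{uv}.
\]
The function $\nabla\phi$ is Lipschitz in time and space. Conditioning at the midpoints, we find
\[
\norm{S_{j+1}(Y)-S_j(Y)}_{L^1(\p)}\lesssim2^{j(1-1/\alpha-\theta_1)}\norm{Y\mid\F}_{\theta_1,\infty}.
\]
Since $1/\alpha+\theta_1>1$, the limit $S(Y)$ exists and is continuous in $\norm{Y\mid\F}_{\theta_1,\infty}$. Thus $S(Z)=\lim_nS(Z^n)=\lim_n\E_s\Z^{k+1;m,n}_{st}$. On the other hand, $\phi_u=P_{v-u}\phi_v+\int_u^vP_{r-u}(V^m_r\cdot\nabla h^{k-1,m}_{rt})\,dr$. So \eqref{eq:exp} gives, in $L^1(\p)$,
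\[
\E_u\phi_v(X_v)-\phi_u(X_u)=\nabla\phi_u(X_u)\cdot\E_uZ_{uv}-\E_u\int_u^v(V^m_r\cdot\nabla h^{k-1,m}_{rt})(X_r)\,dr+o(v-u).
\]
We sum over $\Pi_j(s,t)$, let $j\to\infty$ and use $\phi_t=0$. The result is
\[
h^{k,m}_{st}(X_s)=\E_s\Z^{k;m,m}_{st}-\lim_{n\to\infty}\E_s\Z^{k+1;m,n}_{st}.
\]
Finally we sum over $k=1,\dots,N$ and let $m\to\infty$. By (b), the term of order one tends to $\E_sZ_{st}$ and the terms of orders $2,\dots,N$ cancel. The remaining term is bounded by \eqref{eq:top}, which proves \eqref{eq:davie}.
\end{proof}

\section{Construction of enhanced drifts}\label{sec:lifts}
We first check that the setting of \cite{KP22,KP} is contained in ours. There, an enhanced drift comes with smooth $V^n\to V$ in $C_T\calC^\beta$ such that, if $N=2$, the products $J^T(\partial_jV^{n,i})\odot V^{n,j}$ converge in $C_T\calC^{\beta+\delta}$; see \cite[Definition 3.5]{KP22}. The assumption of \cite{KP} implies this one. By lowering $\beta$ slightly we may assume that $\beta\ne(1-\alpha)/2$.

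\begin{proposition}\label{prop:KP}
Let $\beta\in(\frac{2-2\alpha}3,0)\setminus\{\frac{1-\alpha}2\}$ and let $(V^n)$ be as above. Then the lifts of $V^n$ converge to some $\bV\in\calE^\beta$, and the law in Theorem~\ref{thm:main} is the martingale solution of \cite{KP22}. Under the assumptions of \cite{KP} it is therefore also the law of the rough weak solutions defined there.
\end{proposition}

\begin{proof}
The convergence needs a proof only for $N=2$, in which case $\beta+\delta<0$. For smooth $V$ we have $h^1_{rt}=J^TV(r)-P_{t-r}J^TV(t)$. Hence $V_r\cdot\nabla h^1_{rt}$ is the sum of two paraproducts and of
\[
V_r\odot\nabla J^TV(r)-V_r\odot P_{t-r}\nabla J^TV(t).
\]
Write $\norm V$ for the norm in $C_T\calC^\beta$. By \eqref{eq:P2}, $\norm{\nabla h^1_{rt}}_\infty\lesssim\ell_{rt}^\delta\norm V$, so the paraproducts are $O(\ell_{rt}^\delta\norm V^2)$ in $\calC^\beta$. The block estimate \eqref{eq:block} gives $\norm{\nabla J^TV(t)}_{\calC^\delta}\lesssim\norm V$. It also bounds the last resonant product in $L^\infty$ by
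\[
\norm V^2\sum_i2^{-i(\beta+\delta)}(1+2^i\ell_{rt})^{-2}\lesssim\ell_{rt}^{\beta+\delta}\norm V^2.
\]
We apply $P_{r-s}$ and integrate, using \eqref{eq:P2} and $\alpha+\beta+\delta=1+2\delta$. This gives
\[
\mean{h^2(V)}_{2\delta}\lesssim\norm V^2+\norm{V\odot\nabla J^TV}_{C_T\calC^{\beta+\delta}}.
\]
The same estimates apply to differences, so the lifts converge. The paracontrolled solutions of the Kolmogorov equation in \cite{KP22} are limits of the classical solutions for $V^n$, and so they are given by \eqref{eq:kolm}. Hence the martingale solution of \cite{KP22} satisfies Definition~\ref{def:mp}.
\end{proof}

\noindent Next we consider Gaussian drifts. Let $\xi$ be an $\R^d$-valued white noise on $\T^d$. For an even function $\sigma:\Z^d\to\R^{d\times d}$, we write $\sigma\xi$ for the result of applying the Fourier multiplier $\sigma$ to $\xi$, viewed as a periodic, time-independent drift.

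\begin{theorem}\label{thm:gauss}
Let $\beta_0\in(1-\alpha,0)$ with $\beta_0\ge-d/2$, and let $V=\sigma\xi$ with $\abs{\sigma(m)}\lesssim(1+\abs m)^{-d/2-\beta_0}$. Let $\chi\in C_c^\infty(\R^d,\R)$ be even with $\chi(0)=1$, and set $V^n:=(\chi(2^{-n}\cdot)\sigma)\xi$. Then, for every $\beta\in(1-\alpha,\beta_0)$, the sequence $(V^n)$ almost surely converges jointly to an enhancement $\bV\in\calE^\beta$ of $V$. The limit does not depend on $\chi$.
\end{theorem}

\noindent The condition $\beta_0\ge-d/2$ is automatic for $d\ge2$, and no renormalization is needed. For $d=1$ and $\sigma=1$ we obtain the periodic Brox jump diffusion for all $\alpha>3/2$. The range of \cite{KP22} contains white noise only for $\alpha>7/4$. The idea of estimating the enhancement inductively with a spectral gap inequality is taken from \cite{LOTT,HS}.

\begin{proof}
Let $\delta_0:=\alpha+\beta_0-1$ and $p:=d/\abs{\beta_0}$, so that $p\ge2$ and $p>d$. Put $\abs\sigma_\eps:=\sup_m(1+\abs m)^{d/2+\beta_0-\eps}\abs{\sigma(m)}$. We claim that for every $k\ge1$ and $\delta\in(0,\delta_0)$, all sufficiently small $\eps>0$ and all $q<\infty$,
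\begin{equation}\label{eq:multi}
\big\lVert\mean{h[\sigma_1\xi,\dots,\sigma_k\xi]}_{k\delta}\big\rVert_{L^q(\p)}\lesssim\prod_{i=1}^k\abs{\sigma_i}_\eps
\end{equation}
for all even, finitely supported $\sigma_1,\dots,\sigma_k$. This implies the theorem. Indeed, $\abs{(1-\chi(2^{-n}\cdot))\sigma}_\eps\lesssim2^{-n\eps}$. If we expand every argument of $h[V^{n_1},\dots,V^{n_k}]$ in the increments of $(V^n)$, we therefore obtain partial sums of an almost surely absolutely convergent multiple series. The same bound compares two choices of $\chi$.

We prove \eqref{eq:multi} by induction on $k$. Choose $\delta'\in(\delta,\delta_0)$. Let $\eps$ be so small that $2\eps<\delta'$, that $(k+2)\eps\le\delta_0-\delta'$, and that \eqref{eq:multi} holds with $\delta'$ at all levels below $k$. Assume $\abs{\sigma_i}_\eps\le1$ and put $W_i=\sigma_i\xi$. Let $R$ be the sum of $\mean{h[w]}_{\abs w\delta'}$ over all words in $W_1,\dots,W_k$ with $1\le\abs w<k$. All moments of $R$ are bounded. At levels below $k$, Proposition~\ref{prop:ext} and Lemma~\ref{lem:grad} apply with $\delta'$ in place of $\delta$. We write $C(R)$ for polynomials in $R$.

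\emph{Step 1.} We show that for such words, for the empty word, and for smooth periodic $f$,
\begin{equation}\label{eq:smooth}
\norm{D[w]_{st}f}_\infty\le C(R)\,\ell_{st}^{\abs w(\delta'-\eps)-\eps+\beta_0}\norm f_{\calC_p^{-\eps}(\T^d)}.
\end{equation}
For the empty word this is \eqref{eq:P2}. Morrey's inequality on balls of radius $\rho$ gives $(\M_\rho g)^p\lesssim(\rho^{-d}\omega_\rho^{-p})*(\abs g+\rho\abs{\nabla g})^p$. Since $\gamma p>d$, it follows with \eqref{eq:P2} that
\[
\norm{\M_\rho P_{\rho^\alpha}f}_{L^p(\T^d)}\lesssim\rho^{-\eps}\norm f_{\calC_p^{-\eps}}.
\]
Let $r_n=t-2^{-n}(t-s)$ and $\rho_n=\ell_{r_nr_{n+1}}=\ell_{r_{n+1}t}$. Telescoping $D[w]_{sr_n}P_{t-r_n}f$ and using \eqref{eq:chen}, we get
\[
D[w]_{st}f=D[w]_{sr_1}P_{t-r_1}f+\sum_{n\ge1}\ \sum_{w=w'w'',\,w''\ne\emptyset}D[w']_{sr_n}\big(D[w'']_{r_nr_{n+1}}P_{t-r_{n+1}}f\big).
\]
The first term satisfies \eqref{eq:smooth} by Proposition~\ref{prop:ext} and \eqref{eq:P2}. The function in parentheses has $L^p$ norm at most $C(R)\rho_n^{\abs{w''}\delta'-\eps}\norm f_{\calC_p^{-\eps}}$, which is summable in $n$. Since $\ell_{sr_n}\simeq\ell_{st}$ for $n\ge1$, \eqref{eq:smooth} follows by induction on $\abs w$.

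\emph{Step 2.} Let $h=h[W_1,\dots,W_k]$. By stationarity, $\E h_{st}(x)$ does not depend on $x$. The map $\xi\mapsto-\xi(-\,\cdot)$ preserves the law of $\xi$ and sends $h_{st}(x)$ to $-h_{st}(-x)$. Hence $\E h_{st}(x)=0$. Now $h_{st}(x)$ is a polynomial in finitely many Gaussian variables, and its derivative in the direction $\zeta\in L^2(\T^d,\R^d)$ is
\[
\sum_{i=1}^k\int_s^tD[W_1,\dots,W_{i-1}]_{sr}\big(\sigma_i\zeta\cdot\nabla h[W_{i+1},\dots,W_k]_{rt}\big)(x)\,dr.
\]
By Besov embedding, $\norm{\sigma_i\zeta}_{\calC_p^{-\eps}}\lesssim\norm\zeta_{L^2}$, and multiplication is continuous from $\calC_p^{-\eps}\times C_b^{2\eps}$ to $\calC_p^{-\eps}$. By \eqref{eq:grad} and \eqref{eq:smooth}, the derivative is therefore at most
\[
C(R)\,\ell_{st}^{\alpha+\beta_0+(k-1)\delta'-(k+2)\eps}\norm\zeta_{L^2}\lesssim C(R)\,\ell_{st}^{1+k\delta'}\norm\zeta_{L^2}.
\]
The Gaussian Poincar\'e inequality $\norm{Y-\E Y}_{L^q}\lesssim_q\norm{\abs{\nabla Y}}_{L^q}$ (see \cite{Pisier}) yields $\norm{h_{st}(x)}_{L^q(\p)}\lesssim\ell_{st}^{1+k\delta'}$.

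\emph{Step 3.} Define $\Theta$ by
\[
\Theta^q:=\sum_{n\ge0}\sum_{[u,v]\in\Pi_n(0,T)}\ell_{uv}^{-q(1+k\delta)-d-1}\norm{h_{uv}}_{L^q(\T^d)}^q.
\]
By Step 2, $\E\Theta^q\lesssim1$ if $qk(\delta'-\delta)>\alpha+d+1$. For $[u,v]\in\mathscr W(s,t)$, the bound \eqref{eq:P2} with $\kappa=1/q$ gives $\norm{P_{u-s}h_{uv}}_\infty\lesssim\Theta\,\ell_{uv}^{1+k\delta}$. We insert this and the first bound of \eqref{eq:grad} into \eqref{eq:whit2}. We obtain $\mean h_{k\delta}\lesssim\Theta+C(R)$, which proves \eqref{eq:multi}.
\end{proof}

\noindent Finally, every subcritical drift has an enhancement, although in general not a canonical one. This is an analogue of the Lyons--Victoir theorem \cite{LV}; see \cite{BZ,LG} for related sewing results with exponents below one. The values of $\beta$ with $\theta_N=1$ are covered by lowering $\beta$ slightly.

\begin{proposition}\label{prop:all}
If $\theta_N<1$, there is a locally Lipschitz map $C_T\calC^\beta\to\calE^\beta$ which sends each $V$ to an enhancement of $V$.
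\end{proposition}

\begin{proof}
For smooth $V$ we set $v^1=V$ and choose counterterms $v^2,\dots,v^N$ recursively. The function $\Xi$ of Lemma~\ref{lem:grad} at level $k$ depends only on $v^1,\dots,v^{k-1}$. For a dyadic subinterval $I=[u,v)$ of $[0,T)$ let $\Xi_I:=\Xi_{u,(u+v)/2,v}$. Since $\Xi_I=O(\abs I^2)$ in every $C_b^j$, the drift
\[
v^k:=-\sum_I\abs I^{-1}\mathbf 1_I\,\Xi_I
\]
is regular. The function $g=h^k-h[v^k]$ satisfies $g_{st}=g_{su}+P_{u-s}g_{ut}+\Xi_{sut}$ and $g_{st}=O((t-s)^2)$. For dyadic $I_0=[s,t)$ we thus have $g_{st}=\sum_{I=[u,v)\subset I_0}P_{u-s}\Xi_I$, and so
\[
h^k_{st}=\sum_{I=[u,v)\subset I_0}\frac1{\abs I}\int_I(P_{u-s}-P_{r-s})\Xi_I\,dr-\sum_{I\supsetneq I_0}\frac1{\abs I}\int_{I_0}P_{r-s}\Xi_I\,dr.
\]
Let $R$ bound the lift at levels below $k$, so that $\norm{\Xi_I}_\infty\le C(R)\abs I^{\theta_k}$. On the $i$-th interval of $\Pi_n(s,t)$, the operator $P_{u-s}-P_{r-s}$ has norm $O(1/i)$ on $L^\infty$ by \eqref{eq:P1}. Since $\theta_k<1$,
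\[
\norm{h^k_{st}}_\infty\lesssim C(R)\abs{I_0}^{\theta_k}\sum_{n\ge0}\big((n+1)2^{-n\theta_k}+2^{n(\theta_k-1)}\big)\lesssim C(R)\abs{I_0}^{\theta_k}.
\]
By \eqref{eq:whit2} and \eqref{eq:grad} this bound extends to all intervals. All the estimates are linear in $\Xi$, so they apply to differences as well. By induction, the lift of $(v^1,\dots,v^N)$ is Lipschitz on bounded sets as a function of $V\in C_T\calC^\beta$, and it extends by density.
\end{proof}

\section{Loss of continuity in the critical regime}\label{sec:crit}
At $\beta=1-\alpha$ we have $\delta=0$, and the natural enhancement consists of all the $h^k$, each measured in $\mean\cdot_0$. We show that the law is not a continuous function of these data. The same example shows that the top level cannot be omitted from Definition~\ref{def:enh} when $N\ge2$ and $\theta_N<1$.

\begin{theorem}\label{thm:crit}
In each of the following cases there is a sequence $(V^n)\subset C_TC_b^\infty$ with the stated properties, such that the solutions of \eqref{eq:sde} with drift $V^n$ converge in law to $(x+te_1+L_t)_{t\le T}$.
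\begin{enumerate}
\item[(i)] For $N\ge2$ and $\theta_N<1$: $V^n\to0$ in $C_T\calC^\beta$, and $\mean{h^k(V^n)}_{k\delta}\to0$ for all $k<N$.
\item[(ii)] $V^n\to0$ in $C_T\calC^{1-\alpha}$, and $\mean{h^k(V^n)}_0\to0$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

\noindent The solution for $V=0$ is $x+L$, so continuity fails in both cases. For $\beta<1-\alpha$ the norms are weaker, and (ii) applies as well. The proof uses periodic drifts whose net transport first appears at a prescribed order.

\begin{lemma}\label{lem:ratchet}
For every $M\ge1$ there is a smooth drift $b$ on $\R\times\R^d$, periodic in time and space and with zero spatial mean, such that for all real $s<t$,
\begin{equation}\label{eq:ratchet}
\norm{h^k_{st}(b)-\mathbf 1_{k=M+1}(t-s)e_1}_\infty\lesssim(t-s)\wedge1,\qquad1\le k\le M+1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For (i), take $M=N-1$ and $\delta_*:=(\alpha-1)/N>\delta$, and let
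\[
V^n(t,x):=n^{\alpha-1-\delta_*}\,b(n^\alpha t,nx).
\]
Then $\norm{V^n}_{C_T\calC^\beta}\lesssim n^{\delta-\delta_*}$. By scaling, $h^k_{st}(V^n)(x)=n^{-1-k\delta_*}h^k_{n^\alpha s,n^\alpha t}(b)(nx)$. Since $1+N\delta_*=\alpha$ and $\tau\wedge1\le\tau^{\theta_k}$, \eqref{eq:ratchet} gives
\[
\mean{h^k(V^n)-\mathbf 1_{k=N}(t-s)e_1}_{k\delta}\lesssim n^{-k(\delta_*-\delta)},\qquad k\le N.
\]
Thus the lifts of $V^n$ converge to the lift of the graded drift $(0,\dots,0,e_1)$, and Theorem~\ref{thm:main} gives the convergence in law. For (ii), choose for every $N\ge2$ a value of $\beta$ to which (i) applies. The norms in (ii) are weaker than those in (i), so a diagonal sequence has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratchet}]
We take $b$ parallel to $e_1$ and depending on $x$ only through $x_1$. So we may assume that $d=1$ and $P_\tau e^{imx}=e^{-c\tau\abs m^\alpha}e^{imx}$ with $c>0$. Take non-zero smooth functions $a_1,a_2\ge0$ supported in $(0,1)$ and $(1,2)$, and extend them with a period $\varrho>2$. Let
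\[
b=A+B,\qquad A=a_1(t)\sin x,\qquad B=a_2(t)\cos Mx.
\]
For periodic $g$ with spatial mean $\bar g$ we have $\norm{P_\tau g-\bar g}_\infty+\tau^{1/\alpha}\norm{\partial_xP_\tau g}_\infty\lesssim e^{-c\tau/2}\norm g_\infty$. By induction, for every non-empty word $w$ in $A$ and $B$, the function $\partial_xh[w]_{st}$ is bounded uniformly in $s<t$. The same holds for $h[w]_{st}$ minus its spatial mean, and $h[w]_{st}=O(t-s)$. It remains to compute the means.

If $w$ contains $B$ an even number of times, then $h[w]_{st}$ is odd and has mean zero. If it contains $B$ an odd number of times, the frequency zero can occur only if it contains $A$ at least $M$ times. This proves \eqref{eq:ratchet} for $k\le M$.

For $k=M+1$, only words with exactly one $B$ contribute to the mean, and every frequency taken from $A$ has the opposite sign to the one taken from $B$. All intermediate frequencies are then non-zero. Hence the mean of $h^{M+1}_{st}(b)$ has the form
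\[
\int_{s<r_0<\dots<r_M<t}\Psi(r)\,dr,\qquad\abs{\Psi(r)}\le Ce^{-c(r_M-r_0)},
\]
with $C$ independent of $\varrho$. The function $\Psi$ is invariant under a common shift by $\varrho$, and it vanishes unless all $r_i\in[0,2]+\varrho\Z$. So the mean equals $c_\varrho(t-s)/\varrho+O(1)$, where $c_\varrho$ is the integral of $\Psi$ over all ordered tuples with $r_0\in[0,2]$.

The part of this integral with $r_M\ge\varrho$ tends to zero as $\varrho\to\infty$. On the remaining part only the word $(A,\dots,A,B)$ contributes, and there
\[
\Psi(r)=(-\tfrac12)^MM!\;a_1(r_0)\cdots a_1(r_{M-1})\,a_2(r_M)\prod_{j=1}^Me^{-cj^\alpha(r_j-r_{j-1})}.
\]
The integral of this function is non-zero and independent of $\varrho$. Thus $c_\varrho\ne0$ for large $\varrho$. Since $c_\varrho$ is linear in $a_2$, multiplying $a_2$ by $\varrho/c_\varrho$ gives \eqref{eq:ratchet}.
\end{proof}

\appendix
\section{Appendix}
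\begin{proof}[Proof of Lemma~\ref{lem:P}]
Let $p_\tau$ be the density of $L_\tau$. We claim that $\int\abs{\nabla^jp_1}\,\omega_1<\infty$ for all $j$. This is clear for $\alpha=2$. For $\alpha<2$, write $L_1=L'+L''$ with independent summands, where $L'$ contains the jumps of size at most one. The characteristic exponent of $L'$ is smooth and has polynomially bounded derivatives. It differs from $\psi(z)\gtrsim\abs z^\alpha$ by a bounded function. Hence $L'$ has a Schwartz density, and the claim follows from $\E\abs{L''}^\gamma<\infty$.

Scaling now gives the first bound in \eqref{eq:P1}. The second follows from $\partial_\tau p_\tau(y)=-(\alpha\tau)^{-1}(d\,p_\tau(y)+y\cdot\nabla p_\tau(y))$. The third follows from $\abs y^2\wedge1\lesssim\int(1-\cos z\cdot y)e^{-\abs z^2}dz$. By Bernstein's inequalities and $\norm{\nabla^jp_\tau}_{L^1}\lesssim\tau^{-j/\alpha}$, we have for every $m\ge0$
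\begin{equation}\label{eq:block}
\norm{\Delta_i\nabla^jP_\tau f}_{L^q}\lesssim\tau^{-j/\alpha}\,2^{i(d/p-d/q)}(1+2^i\tau^{1/\alpha})^{-m}\norm{\Delta_if}_{L^p}.
\end{equation}
Summing over $i$ gives \eqref{eq:P2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ssl}(ii)]
Let $S_n:=\sum_{[u,v]\in\Pi_n(s,t)}\E_uY_{uv}$. Then $Y_{st}-S_n$ is a sum of martingale differences, and its second moment is $O(2^{n(1-2\theta)})$. This gives the convergence. Let $u'$ denote the midpoint of $[u,v]$. Then
\[
S_{n+1}-S_n=\sum_{[u,v]\in\Pi_n(s,t)}(\E_{u'}-\E_u)Y_{u'v}
\]
is a sum of $2^n$ martingale differences, each bounded by $2\norm{Y\mid\F}_{\theta,\infty}2^{-n\theta}(t-s)^\theta$. Hence
\[
(\E_s\abs{S_{n+1}-S_n}^2)^{1/2}\lesssim2^{n(1/2-\theta)}\norm{Y\mid\F}_{\theta,\infty}(t-s)^\theta.
\]
Since $S_0=\E_sY_{st}$, summation over $n$ completes the proof.
\end{proof}

\end{document}
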